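\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\DTV}[2]{d_{\mathrm{TV}}(#1,#2)}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Merge}{\operatorname{Merge}}
\newcommand{\diag}{\operatorname{diag}}

\title{On Deterministically Computing Total Variation Distance\\via Elimination and Rounding}
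\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu recently gave an FPTAS for the total variation distance between two mixtures of product distributions over $[q]^n$ with a constant total number $K$ of components. We give a short proof of this theorem that relies on no outside result. The Lewis weights and the spherical geometry of the original argument are replaced by $K$ steps of Gram--Schmidt elimination against sign vectors, followed by coordinatewise rounding. The running time drops from $\widetilde O_K(nq(n/\eps)^{2K})$ to $\widetilde O_K(nq(n/\eps)^{K-1})$. The same argument proves Fu's theorems on mixtures of Markov chains and on latent-tree Ising models, also with smaller exponents.
\end{abstract}

\section{Introduction}

For distributions $\bP$ and $\bQ$ on a finite set $\Omega$, the \emph{total variation distance (TV-distance)} is
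\[
  \DTV{\bP}{\bQ}=\frac12\sum_{x\in\Omega}|\bP(x)-\bQ(x)|.
\]
We are interested in computing it when $\Omega$ is exponentially large and the two distributions are given by a few parameters.

\begin{problem}[Relative approximation]\label{prob}
\leavevmode
\begin{itemize}
  \item \textbf{Input}: the parameters of $\bP$ and $\bQ$, and an accuracy $\eps\in(0,1)$.
  \item \textbf{Output}: a value $\hat d$ with $\hat d\le\DTV{\bP}{\bQ}\le(1+\eps)\hat d$.
\end{itemize}
\end{problem}

Exact computation is $\#\mathsf P$-hard already for product distributions~\cite{BGMMPV23}. That case has randomized approximation schemes~\cite{FGJW23,ABG26} and a deterministic one, which also handles Markov chains~\cite{FLL24}. Deterministic algorithms for some spin systems appear in~\cite{LY26}. For mixtures of product distributions, equality can be tested in polynomial time~\cite{BGMMPV25}, and randomized approximation schemes are given in~\cite{FFYZ26,BCFM26}. Fu~\cite{Fu26} found the first deterministic scheme for such mixtures, and its proof is the only one we know. This paper gives a simpler proof of each of the three results of~\cite{Fu26}.

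\paragraph{Computational model}
As in~\cite{Fu26}, time is the number of operations on real numbers. We use only comparisons and $+,-,\times,\div$, except that the Ising parameters are exponentiated to obtain weights. Square roots and matrix square roots are not needed. Constants in $O_K$ may depend on $K$, and $\widetilde O_K$ also hides logarithmic factors.

\medskip
The main theorem concerns two \emph{mixtures of product distributions} on $[q]^n$,
\begin{equation}\label{eq:mixtures}
  \bP=\sum_{s=1}^{k_1}\alpha^{(s)}\bP^{(s)},\qquad
  \bQ=\sum_{t=1}^{k_2}\beta^{(t)}\bQ^{(t)}.
\end{equation}
Here $\alpha$ and $\beta$ are probability vectors, and each of the $K=k_1+k_2$ components is a product distribution, given by its $n$ marginals.

\begin{theorem}[Mixtures of product distributions]\label{thm:prod}
For every constant $K$, a deterministic algorithm solves Problem~\ref{prob} for two mixtures of product distributions on $[q]^n$ with $K$ components in total, in time
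$O_K\big(nq(n/\eps)^{K-1}\log(2n/\eps)\big)$.
\end{theorem}

This implies~\cite[Theorem~1.2]{Fu26}, where the time is $\widetilde O_K(nq(n/\eps)^{2K})$.

For \emph{mixtures of Markov chains}, each component in~\eqref{eq:mixtures} is instead the law of a trajectory $(x_1,\dots,x_n)$. It is given by an initial distribution and $n-1$ transition matrices.

\begin{theorem}[Mixtures of Markov chains]\label{thm:mc}
For every constant $K$, a deterministic algorithm solves Problem~\ref{prob} for two mixtures of Markov chains on $[q]^n$ with $K$ components in total, in time
$O_K\big(nq^2(n/\eps)^{K-1}\log(2n/\eps)\big)$.
\end{theorem}

The bound in~\cite[Theorem~1.3]{Fu26} is $\widetilde O_K(nq^2(n/\eps)^{2K})$. Taking $K=2$ in our two theorems gives the following.

\begin{corollary}
Problem~\ref{prob} can be solved deterministically in time $O(qn^2\eps^{-1}\log(2n/\eps))$ for two product distributions, and in time $O(q^2n^2\eps^{-1}\log(2n/\eps))$ for two Markov chains.
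\end{corollary}

These are the bounds of Feng, Liu, and Liu~\cite{FLL24}, without their factor $\log q$ and without their dependence on $\log(1/\DTV{\bP}{\bQ})$.

Finally, let $T=(V,E)$ be a tree with leaf set $L$. An \emph{Ising model} $R$ on $T$ has real interactions $J^R_{uv}$ and fields $h^R_u$. It gives $\sigma\in\{\pm1\}^V$ the probability
\[
  \frac1{Z_R}\exp\Big(\sum_{\{u,v\}\in E}J^R_{uv}\sigma_u\sigma_v+\sum_{u\in V}h^R_u\sigma_u\Big),
\]
where $Z_R$ is the normalizing constant. In the \emph{latent-tree} model one observes only the marginal $R_L$ on the leaves.

\begin{theorem}[Latent-tree Ising models]\label{thm:tree}
A deterministic algorithm solves Problem~\ref{prob} for the leaf marginals $\bP_L,\bQ_L$ of any two Ising models $\bP,\bQ$ on the same tree, in time $O\big(|V|^7\eps^{-6}\log(2|V|/\eps)\big)$.
\end{theorem}

The bound in~\cite[Theorem~1.6]{Fu26} is $O(|V|^{13}\eps^{-12})$.

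\paragraph{Relation to earlier work}
The outer loop of our algorithms is that of~\cite{Fu26,BCFM26}: keep a list of vectors of component probabilities, extend it by one variable, and shorten it while approximately preserving all sums of absolute linear forms. The recursions in Section~\ref{sec:apps} are those of~\cite{Fu26}. From Fu we also take the plan of changing coordinates and then adding up nearly parallel vectors, and the observation that a group of constant sign loses nothing. Merging outcomes with similar likelihood ratios goes back to~\cite{FLL24}.

The difficulty lies in the shortening step, and that is what we simplify. The randomized algorithm of~\cite{BCFM26} invokes the Lewis-weight sampling theorem of Cohen and Peng~\cite{CP15}. The deterministic proof in~\cite{Fu26} needs the existence of $\ell_1$ Lewis weights, the convergence of an iteration that approximates them, and a comparison of a zonotope with an ellipsoid. It then builds a net on the sphere and bounds the total length of the vectors by a spherical average. We replace all of this by Lemmas~\ref{lem:elim} and~\ref{lem:merge}, whose analysis uses only the triangle inequality.

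Lemma~\ref{lem:elim} produces a crude form of the well-conditioned bases of~\cite{DDHKM09}, and the procedure behind it is not new. Gram--Schmidt elimination with norming functionals appears in~\cite{Mil93,DW19}, and the constant $2^K-1$ is familiar from empirical interpolation~\cite{BMNP04}. Our contribution is to see that this one pass of elimination is all the geometry that the problem requires.

\paragraph{Open problems}
The price of the simplification is that the constant hidden in $O_K$ is $2^{O(K^2)}$, which is larger than what Lewis weights give. This is immaterial for constant $K$, the setting of~\cite{Fu26}. We do not settle Fu's question of whether a deterministic algorithm can run in time polynomial in $K$, as the randomized algorithm of~\cite{BCFM26} does.

\section{Technical Overview}

Let $G$ be the matrix with a row for each outcome $x$ and a column for each of the $K$ components, whose entries are the probabilities of the outcomes under the components. For $\gamma=(\alpha,-\beta)$ we have $2\DTV{\bP}{\bQ}=\|G\gamma\|_1$. We build $G$ one variable at a time. After each step we replace the current matrix $A$ by a matrix with few rows that nearly preserves $\|Az\|_1$ for every $z\in\R^K$.

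Two rows that point in the same direction can be replaced by their sum at no cost. For rows that are only nearly parallel, this can fail badly. If $\bP=(\frac12+\tau,\frac12-\tau)$ and $\bQ=(\frac12-\tau,\frac12+\tau)$ with small $\tau>0$, then the two rows of $G$ are nearly parallel, but adding them erases the whole distance. The remedy here is to compare rows using the columns $\bP$ and $(\bQ-\bP)/\|\bQ-\bP\|_1$. In these coordinates the two rows point in very different directions.

The same remedy works in general. Normalize the first column in $\ell_1$, and subtract multiples of it from the other columns to make them orthogonal to its \emph{sign vector}. Then repeat on the remaining columns. Each step at most doubles $\ell_1$ norms, so cancellation among the new columns is limited to a factor $2^K$. Consequently, if we round the directions of the new rows to precision $1/N$ and merge the rows that agree, the relative error is at most $K2^K/N$.

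\section{The Framework}

For a vector $y$, we write $y(i)$ for its $i$-th entry.

\subsection{Elimination against Sign Vectors}

\begin{lemma}\label{lem:elim}
From $c_1,\dots,c_K\in\R^m$ one can compute, in time $O(mK^2)$, vectors $f_1,\dots,f_K\in\R^m$ with $\|f_j\|_1\le1$ such that every $y\in\operatorname{span}(c_1,\dots,c_K)$ can be written as
\[
  y=\sum_{j=1}^K a_jf_j\qquad\text{with}\qquad\sum_{j=1}^K|a_j|\le(2^K-1)\|y\|_1 .
\]
\end{lemma}

\begin{proof}
We use induction on $K$, the case $K=0$ being trivial. Let $s\in\{-1,0,1\}^m$ be the vector of signs of $c_1$. Put $f_1=c_1/\|c_1\|_1$, or $f_1=0$ if $c_1=0$. The linear map $\Pi y=y-\inner{s}{y}f_1$ satisfies
\[
  \Pi c_1=0,\qquad |\inner{s}{y}|\le\|y\|_1,\qquad\|\Pi y\|_1\le2\|y\|_1 .
\]
Obtain $f_2,\dots,f_K$ by applying the induction hypothesis to $\Pi c_2,\dots,\Pi c_K$. If $y$ lies in the span of $c_1,\dots,c_K$, then $\Pi y$ lies in the span of $\Pi c_2,\dots,\Pi c_K$. Hence $y=\inner{s}{y}f_1+\Pi y$ has an expansion whose coefficients have absolute sum at most
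\[
  \|y\|_1+(2^{K-1}-1)\cdot2\|y\|_1=(2^K-1)\|y\|_1 .
\]
Each of the $K$ levels of the recursion takes time $O(mK)$.
\end{proof}

\subsection{Merging Rows}

Fix a tolerance $\eta\in(0,1)$ and let $N=\lceil K2^K/\eta\rceil$. Algorithm~\ref{alg} uses the vectors $f_j$ only to decide which rows to add together.

\begin{algorithm}[ht]
\caption{$\Merge(A)$, for a matrix $A$ with $K$ columns}\label{alg}
Delete the zero rows of $A$\;
Compute $f_1,\dots,f_K$ from the columns of $A$ by Lemma~\ref{lem:elim}\;
For each row $i$, let $w_i=\max_j|f_j(i)|$ and $p_i=(f_1(i),\dots,f_K(i))/w_i$\;
Group the rows by their label $\lfloor Np_i\rfloor\in\mathbb Z^K$, where the floor is taken entrywise\;
\Return the matrix with one row per group, equal to the sum of the rows of $A$ in that group\;
\end{algorithm}

Every $w_i$ is positive, since row $i$ is nonzero and the columns of $A$ are combinations of the $f_j$.

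\begin{lemma}\label{lem:merge}
For $A\in\R^{m\times K}$, the matrix $B=\Merge(A)$ is computed in time $O_K(m\log(2/\eta))$, has $O_K(\eta^{-(K-1)})$ rows, and satisfies
\[
  (1-\eta)\|Az\|_1\le\|Bz\|_1\le\|Az\|_1\qquad\text{for all }z\in\R^K .
\]
\end{lemma}

\begin{proof}
Let $y=Az$. The entries of $Bz$ are the sums of $y$ over the groups, which gives the upper bound. By Lemma~\ref{lem:elim}, there is $a\in\R^K$ with $\|a\|_1\le2^K\|y\|_1$ and $y(i)=w_i\inner{a}{p_i}$ for all $i$.

Call a group \emph{mixed} if $y$ takes both positive and negative values on it. Any other group contributes equally to $\|Az\|_1$ and $\|Bz\|_1$. If $i$ belongs to a mixed group, then that group contains some $i'$ with $\inner{a}{p_i}\inner{a}{p_{i'}}\le0$. Equal labels imply $\|p_i-p_{i'}\|_\infty\le1/N$, so
\[
  |y(i)|=w_i|\inner{a}{p_i}|\le w_i|\inner{a}{p_i-p_{i'}}|\le w_i\|a\|_1/N .
\]
Since $\sum_iw_i\le\sum_j\|f_j\|_1\le K$, we conclude that
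\[
  \|Az\|_1-\|Bz\|_1\le\sum_{i\text{ in a mixed group}}|y(i)|\le\frac{K\|a\|_1}{N}\le\frac{K2^K}{N}\|y\|_1\le\eta\|Az\|_1 .
\]

As $\|p_i\|_\infty=1$, every label lies in $\{-N,\dots,N\}^K$ and has an entry equal to $\pm N$. So there are at most $2K(2N+1)^{K-1}$ groups. Computing a label by binary search and finding its group in a balanced search tree take time $O_K(\log N)$ per row.
\end{proof}

\begin{remark*}
The function $z\mapsto\|Az\|_1$ is the support function of the zonotope generated by the rows of $A$. Thus Lemma~\ref{lem:merge}, with tolerance $\eta/2$, implies the compression lemma~\cite[Lemma~3.5]{Fu26}, and can take its place in the abstract scheme~\cite[Theorem~3.8]{Fu26}.
\end{remark*}

\subsection{Accumulation of Error}

\begin{definition}
For matrices $A$ and $B$ with $K$ columns, $B$ is a \emph{$t$-sketch} of $A$ if
$(1-\eta)^t\|Az\|_1\le\|Bz\|_1\le\|Az\|_1$ for all $z\in\R^K$.
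\end{definition}

The order of the rows plays no role. We write $[A_v]_v$ for the matrices $A_v$ stacked on top of one another.

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
  \item[(a)] If $B$ is a $t$-sketch of $A$, then $\Merge(B)$ is a $(t+1)$-sketch of $A$.
  \item[(b)] If each $B_v$ is a $t$-sketch of $A_v$ and $D_v\in\R^{K\times K}$, then $[B_vD_v]_v$ is a $t$-sketch of $[A_vD_v]_v$.
  \item[(c)] Suppose that $\|G\gamma\|_1=2\DTV{\bP}{\bQ}$ and that $B$ is an $n$-sketch of $G$ for $\eta=\eps/(2n)$. Then $\hat d=\frac12\|B\gamma\|_1$ solves Problem~\ref{prob}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:merge}. For (b), evaluate the inequalities for $B_v$ at $D_vz$ and sum over $v$. For (c), note that $(1-\eta)^n\ge1-\eps/2\ge1/(1+\eps)$.
\end{proof}

\section{Applications}\label{sec:apps}

For both kinds of mixtures, list the components in~\eqref{eq:mixtures} as $R^{(1)},\dots,R^{(K)}$, with those of $\bP$ first. Let $\gamma=(\alpha,-\beta)$, and let $G$ have the row $(R^{(1)}(x),\dots,R^{(K)}(x))$ for each $x\in[q]^n$. The entries of $G\gamma$ are the differences $\bP(x)-\bQ(x)$. By Lemma~\ref{lem:rules}(c), it suffices to compute an $n$-sketch of $G$ for $\eta=\eps/(2n)$. With this tolerance, every output of $\Merge$ has at most $M=O_K((n/\eps)^{K-1})$ rows.

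\subsection{Mixture of Product Distributions}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
Let $R^{(j)}_i$ be the $i$-th marginal of $R^{(j)}$, and let $D_{i,v}=\diag(R^{(1)}_i(v),\dots,R^{(K)}_i(v))$. Start from the single row $G_0=B_0=(1,\dots,1)$, and for $i=1,\dots,n$ define
\[
  G_i=[G_{i-1}D_{i,v}]_{v\in[q]},\qquad
  B_i=\Merge\big([B_{i-1}D_{i,v}]_{v\in[q]}\big).
\]
The algorithm computes only the matrices $B_i$. The rows of $G_n$ are $(1,\dots,1)D_{1,x_1}\cdots D_{n,x_n}$ for $x\in[q]^n$, so $G_n=G$. By induction and Lemma~\ref{lem:rules}(a,b), $B_i$ is an $i$-sketch of $G_i$. Thus $B_n$ is the required sketch. There are $n$ calls to $\Merge$, each on at most $qM$ rows, so the time is $O_K(nqM\log(2n/\eps))$.
\end{proof}

\subsection{Mixture of Markov Chains}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
Let $R^{(j)}_i(v\mid u)$ be the probability under $R^{(j)}$ of moving from $x_{i-1}=u$ to $x_i=v$. For $i=1$, let it be the initial probability of $v$, whatever $u$ is. Put $D_{i,u,v}=\diag\big(R^{(j)}_i(v\mid u)\big)_{j\in[K]}$. Start from $G^u_{n+1}=B^u_{n+1}=(1,\dots,1)$, and for $i=n,\dots,1$ and $u\in[q]$ define
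\[
  G^u_i=[G^v_{i+1}D_{i,u,v}]_{v\in[q]},\qquad
  B^u_i=\Merge\big([B^v_{i+1}D_{i,u,v}]_{v\in[q]}\big).
\]
Unrolling the recursion, $G^u_i$ has the row $\big(\prod_{\ell=i}^nR^{(j)}_\ell(x_\ell\mid x_{\ell-1})\big)_{j\in[K]}$ for each suffix $(x_i,\dots,x_n)$, where $x_{i-1}=u$. In particular $G^1_1=G$. By induction and Lemma~\ref{lem:rules}(a,b), $B^u_i$ is an $(n+1-i)$-sketch of $G^u_i$, so $B^1_1$ is the required sketch. There are $nq$ calls to $\Merge$, each on at most $qM$ rows, so the time is $O_K(nq^2M\log(2n/\eps))$.
\end{proof}

\begin{remark*}
On rational inputs these two algorithms also have polynomial bit complexity. Each stored entry is the probability of a set of prefixes, or the conditional probability of a set of suffixes, under one component. It therefore lies in $[0,1]$, and its denominator divides the product of the input denominators. Each of the $K$ levels in Lemma~\ref{lem:elim} turns $b$-bit numbers over a common denominator into $O(b+\log m)$-bit numbers over a common denominator. The vectors $f_j$ are discarded after each call, so this growth does not accumulate.
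\end{remark*}

\subsection{Latent-Tree Ising Models}

Trees require one more rule. Let $A\odot A'$ be the matrix whose rows are the entrywise products of a row of $A$ and a row of $A'$, taken over all pairs.

\begin{lemma}\label{lem:odot}
If $B$ is a $t$-sketch of $A$ and $B'$ is a $t'$-sketch of $A'$, then $B\odot B'$ is a $(t+t')$-sketch of $A\odot A'$.
\end{lemma}

\begin{proof}
We have $A\odot A'=[A'\diag(g)]_g$, where $g$ runs over the rows of $A$. By Lemma~\ref{lem:rules}(b), $A\odot B'$ is a $t'$-sketch of $A\odot A'$. By symmetry, $B\odot B'$ is a $t$-sketch of $A\odot B'$. Combine the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $K=4$ and $\eta=\eps/(2|V|)$, and root $T$ at any vertex. For a connected set $S\subseteq V$ with top vertex $u$, let $G_S$ have rows indexed by $x\in\{\pm1\}^{L\cap S}$, columns indexed by $(R,s)\in\{\bP,\bQ\}\times\{\pm1\}$, and entries
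\[
  G_S(x;R,s)=\sum_{\substack{\sigma\in\{\pm1\}^S:\\ \sigma_u=s,\ \sigma_{L\cap S}=x}}
  \exp\Big(\sum_{\{i,j\}\in E,\ i,j\in S}J^R_{ij}\sigma_i\sigma_j+\sum_{i\in S}h^R_i\sigma_i\Big).
\]
Let $\gamma$ equal $1/Z_{\bP}$ in the two $\bP$-coordinates and $-1/Z_{\bQ}$ in the two $\bQ$-coordinates. Then the entries of $G_V\gamma$ are the differences $\bP_L(x)-\bQ_L(x)$.

Let $S'$ be a connected set disjoint from $S$ whose top vertex $v$ is a child of $u$. The only edge between $S$ and $S'$ is $\{u,v\}$. Summing over the spin $s'$ of $v$ gives
\[
  G_{S\cup S'}(x,x';R,s)=G_S(x;R,s)\sum_{s'=\pm1}G_{S'}(x';R,s')\,e^{J^R_{uv}ss'}.
\]
That is, $G_{S\cup S'}=G_S\odot(G_{S'}W_{uv})$, where the $4\times4$ matrix $W_{uv}$ has entry $e^{J^R_{uv}ss'}$ in row $(R,s')$ and column $(R,s)$, and is zero elsewhere.

The algorithm starts from the matrices $B_{\{u\}}=G_{\{u\}}$, which have at most two rows each. It joins sets along the edges from the bottom up, setting
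\[
  B_{S\cup S'}=\Merge\big(B_S\odot(B_{S'}W_{uv})\big).
\]
By induction and Lemmas~\ref{lem:rules}(a,b) and~\ref{lem:odot}, $B_S$ is an $(|S|-1)$-sketch of $G_S$. In particular, $B_V$ is a $|V|$-sketch of $G_V$.

Merging preserves column sums, and the column sums of $A\odot(A'W_{uv})$ are determined by those of $A$ and $A'$. Hence $B_V$ and $G_V$ have the same column sums, and $Z_R$ is the total of the two $R$-columns of $B_V$. This gives $\gamma$ exactly, and Lemma~\ref{lem:rules}(c) applies with $n=|V|$.

Every $B_S$ has $O((|V|/\eps)^3)$ rows. So each of the $|V|-1$ calls to $\Merge$ receives $O((|V|/\eps)^6)$ rows, and the time is $O(|V|^7\eps^{-6}\log(2|V|/\eps))$.
\end{proof}

\end{document}
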